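# Double scattering of energetic atoms in strongly interacting atomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quasiparticle energy and scattering rate of an atom with a large momentum $k$ in a strongly interacting spin-1/2 Fermi gas through relative order $k^{-5}$. The known expansions, obtained from the local operator product expansion, are incomplete at this order. The scattering rate contains a line integral of the density and spin correlations of the medium, which survives at unitarity. At a finite scattering length $a$ it also contains a term $\mathcal C\ln k/(ak^5)$, where $\mathcal C$ is the contact density, and the energy acquires the term $8\pi\mathcal C/(ak^5)$. All three-body coefficients are reduced to explicit integrals. The same solution gives in closed form the log-periodic function that governs an energetic atom in a Bose gas, previously known as a numerical fit.

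## I. Introduction

Fast particles are among the few probes of a strongly interacting medium that allow controlled calculations. In nuclear physics they are described by a multiple-scattering series. Its second term involves the pair correlation of the target along the path of the projectile [1,2].

For ultracold atoms, the standard tool is the operator product expansion (OPE), which expresses short-distance observables through the number density and Tan's contact density [3–6]. Nishida applied it to an energetic atom and obtained its quasiparticle energy and scattering rate in an arbitrary many-body state [7]. For the spin-1/2 Fermi gas, he stated both with an error of $O(k^{-6})$ relative to the kinetic energy. To our knowledge these remain the most accurate results available. Their off-shell version has since been used to derive sum rules [8].

The two approaches cannot simply be added. The double-scattering integral diverges for zero-range interactions, and no finite order of the local OPE contains it. In this paper we combine them and find that both Fermi-gas formulas of Ref. [7] lack terms of order $k^{-5}$. We compute all of these terms. We also answer the question raised in Ref. [7] of whether its fit for the Bose gas is exact.

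The results are collected in Sec. II. They are derived for the Fermi gas in Sec. III, for the Bose gas in Sec. IV, and for a distinguishable probe atom in Sec. V. Section VI tests them at weak coupling, and the Appendices solve the three-body problem. The many-body step uses effective-field-theory power counting and matching, at the same level of rigor as the OPE itself.

We set $\hbar=k_{\rm B}=m=1$ and write $k=|\mathbf k|$, $\epsilon_k=k^2/2$, and $\int_{\mathbf q}=\int d^3q/(2\pi)^3$. Error terms may contain logarithms of $k$.

## II. Summary of results and discussions

Let $Q$ be the largest of $1/|a|$, $n^{1/3}$, and the inverse thermal wavelength. We take the zero-range limit and assume $k\gg Q$. The medium is stationary, homogeneous, isotropic, and invariant under spin rotations about the $z$ axis. Its connected correlation functions are assumed to be integrable along a line at large distances.

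### A. Quasiparticle energy and scattering rate

With $S^+=\psi_\uparrow^\dagger\psi_\downarrow$ and $S^-=\psi_\downarrow^\dagger\psi_\uparrow$, we define the real, equal-time correlation function

$$
G(r)=\langle:\!\hat n_\downarrow(\mathbf r)\hat n_\downarrow(0)\!:\rangle-n_\downarrow^2+\langle:\!S^-(\mathbf r)S^+(0)\!:\rangle \tag{2.1}
$$

and the finite part of its line integral,

$$
\Lambda(L)=\lim_{\varepsilon\to0}\left[\int_\varepsilon^\infty\! dr\,G(r)+\frac{\mathcal C}{16\pi^2\varepsilon}-\frac{\mathcal C}{8\pi^2a}\ln\frac L\varepsilon\right]. \tag{2.2}
$$

Here $L$ is an arbitrary length. Our main results are

$$
E_\uparrow(k)=\left[1+32\pi\frac{n_\downarrow}{ak^4}-2\tau_0\frac{\mathcal C}{k^4}+8\pi\frac{\mathcal C}{ak^5}+O(k^{-6})\right]\epsilon_k \tag{2.3}
$$

and

$$
\Gamma_\uparrow(k)=\left[32\pi\Big(1-\frac4{a^2k^2}\Big)\frac{n_\downarrow}{k^3}-256\pi^2\frac{\Lambda(L)}{k^5}+(c-32\ln kL)\frac{\mathcal C}{ak^5}+O(k^{-6})\right]\epsilon_k , \tag{2.4}
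$$

in which $L$ cancels. The constant is

$$
c=4\tau_1-16+32\Big(\frac{5V}\pi+b-\ln2-\gamma\Big)\approx64.4 . \tag{2.5}
$$

Here $\gamma$ is Euler's constant and $V={\rm Cl}_2(\pi/3)=1.01494\ldots$ is a value of Clausen's function. The numbers $\tau_0$, $b$, and $\tau_1$ are given exactly by Eqs. (A7)–(A9). We find $b\approx0.288$, and we take the decimal values $\tau_0=3.771$ and $\tau_1=15.047$ from Ref. [7].

In Ref. [7], the energy has no $k^{-5}$ term. The rate has neither $\Lambda$ nor the logarithm, and $c$ is replaced by $4\tau_1-16=44.2$. The two sets of formulas agree through order $k^{-4}$.

### B. Log-periodic function for bosons

In a spinless Bose gas, the contact density contributes $-f(k/\kappa_*)\,\mathcal C/k^2$ to the on-shell self-energy, where $\kappa_*$ is the Efimov parameter [7]. We find

$$
f(z)=f_0-Y\cot\Big(s_0\ln\frac z{\sqrt3}-\frac{i\pi s_0}2\Big),\qquad s_0=1.00624\ldots \tag{2.6}
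$$

The real constants $f_0$ and $Y\approx12.24$ are given in Sec. IV.

### C. Consequences

At unitarity, $\Lambda$ is independent of $L$ and

$$
\Gamma_\uparrow(k)=\frac{16\pi n_\downarrow}k\left[1-\frac{8\pi\Lambda}{n_\downarrow k^2}+O(k^{-3})\right]. \tag{2.7}
$$

The new term is therefore the leading correction to the binary-collision rate.

*Balanced gas.* Full spin symmetry gives $\langle:\!S^-S^+\!:\rangle=2\langle:\!S^zS^z\!:\rangle$. Fourier transformation then yields, at unitarity,

$$
\Lambda=\frac1{4\pi}\int_0^\infty\! dq\Big\{n_\downarrow q\,[2S_{\uparrow\uparrow}(q)-2-S_{\uparrow\downarrow}(q)]+\frac{\mathcal C}8\Big\}. \tag{2.8}
$$

The static structure factors are normalized per particle of one spin. Both are accessible to Bragg spectroscopy [9], so Eq. (2.7) can be tested with no adjustable parameter.

*Fully polarized gas.* A zero-temperature sea of spin-down atoms has $\mathcal C=0$ and $G=-\rho(r)^2$, where $\rho(r)=3n_\downarrow j_1(k_{\rm F}r)/(k_{\rm F}r)$. Since $\int_0^\infty dx\,j_1^2/x^2=\pi/15$, we have $\Lambda=-3\pi n_\downarrow^2/(5k_{\rm F})$ and

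$$
\Gamma_\uparrow(k)=\frac{16\pi n_\downarrow}k\left[1-\frac4{a^2k^2}+\frac{4k_{\rm F}^2}{5k^2}+O(k^{-3})\right]. \tag{2.9}
$$

Pauli blocking thus increases the decay rate of a fast resonant impurity, a system recently studied in Ref. [10].

*Gas of dimers.* Inserting Eq. (3.9) below into Eq. (2.4) gives the total cross section of an atom on a dimer at rest:

$$
\sigma_{\rm ad}=\frac{16\pi}{k^2}\left[1+\frac{14.3-8\ln ka}{(ka)^2}+O(k^{-3})\right]. \tag{2.10}
$$

*Size of the new energy shift.* Reference [7] made a comparison with Monte Carlo data at $1/(ak_{\rm F})=0.2$, using $\mathcal C=0.156\,k_{\rm F}^4$. With these inputs, Eq. (2.3) gives the shift

$$
[-0.84(k_{\rm F}/k)^2+0.78(k_{\rm F}/k)^3]\,\epsilon_{\rm F}.
$$

At $k=2k_{\rm F}$ the new term cancels almost half of the known one.

## III. Spin-1/2 Fermi gas

### A. Formulation

The interaction Lagrangian is $c_0\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$. The dimer field is $\phi=c_0\psi_\downarrow\psi_\uparrow$, and $\mathcal C=\langle\phi^\dagger\phi\rangle$. The two-body amplitude at total energy $P_0$ and total momentum $\mathbf P$ is $4\pi/(\sqrt{P^2/4-P_0-i0}-1/a)$. For a collision with an atom at rest it becomes

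$$
A_k=-\frac{4\pi}{ik/2+1/a}=\frac{8\pi i}k+O(k^{-2}). \tag{3.1}
$$

We will use the Bethe–Peierls condition in its operator form [3,4,11],

$$
\psi_\downarrow(-\tfrac{\mathbf r}2)\psi_\uparrow(\tfrac{\mathbf r}2)=\frac1{4\pi}\Big(\frac1r-\frac1a\Big)\phi(0)+O(r). \tag{3.2}
$$

We need the self-energy $\Sigma_\uparrow$ at $k_0=\epsilon_k$ with an error of $O(k^{-4})$.

### B. Expansion on the mass shell

We call momenta of order $k$ hard and those of order $Q$ soft. If the hard loop momenta of a subdiagram can be deformed away from all singularities, it can be Taylor expanded in the soft momenta and in $1/a$. It then acts as a local vertex [12]. This covers the virtual lines that form the large-momentum tail of the medium.

By the Coleman–Norton theorem [13], the deformation is obstructed only when the on-shell lines describe a classical process. In such a process, free atoms move between point vertices that conserve energy and momentum. For $Q/k\to0$ the atoms of the medium are at rest and do not affect these conservation laws. We must therefore classify the finite graphs of moving atoms with one incoming and one outgoing line, both of momentum $\mathbf k$.

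*Every such graph is a single straight line.* To see this, note that the earliest vertex absorbs the incoming line. It emits nonzero momenta $\mathbf p_i$ with $\sum\mathbf p_i=\mathbf k$ and $\sum p_i^2=k^2$.

Suppose that $\mathbf p_1$ is not a positive multiple of $\mathbf k$. Then there is a vector $\mathbf e$ with $\mathbf e\cdot\mathbf p_1>0\ge\mathbf e\cdot\mathbf k$. A line with $\mathbf e\cdot\mathbf p>0$ cannot be external, so the first vertex does not maximize $\mathbf e\cdot\mathbf x$. Take the earliest vertex that does. All lines entering it have $\mathbf e\cdot\mathbf p\ge0$, and at least one has $\mathbf e\cdot\mathbf p>0$. By momentum conservation it emits a line with $\mathbf e\cdot\mathbf p>0$. That line ends at a vertex with larger $\mathbf e\cdot\mathbf x$, which is a contradiction.

Hence $\mathbf p_i=x_i\mathbf k$ with $x_i>0$ and $\sum x_i=\sum x_i^2=1$, so only one line is emitted. Repeating the argument at each later vertex proves the claim.

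The effective theory thus contains the fully interacting soft medium and one fast field $\xi_\sigma$ moving with velocity $\mathbf k$. The fast line can change its spin, because a head-on collision transfers the whole momentum to the struck atom.

A vertex $\xi^\dagger\xi\,\mathcal O$, where $\mathcal O$ is a soft operator of scaling dimension $\Delta$, has size $\epsilon_k(Q/k)^\Delta$. Between two vertices the fast atom has momentum $\mathbf k+\mathbf q$ and propagator $1/(-\mathbf k\cdot\mathbf q+i0)\sim1/(kQ)$. A term with $N$ vertices therefore contributes

$$
\Sigma_\uparrow/\epsilon_k\sim(Q/k)^{\Delta_1+\cdots+\Delta_N-(N-1)}. \tag{3.3}
$$

Every vertex has $\Delta\ge3$. Through $k^{-5}$ we need only $N=1$ with $\Delta\le5$, and $N=2$ with $\Delta_1=\Delta_2=3$.

Far from the mass shell the propagator is $O(k^{-2})$, and the $N=2$ term starts at $k^{-6}$. This is why it is lost when one truncates the local OPE first and sets $k_0=\epsilon_k$ afterward.

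### C. Single scattering

The operators with $\Delta\le5$ are listed in Sec. III B of Ref. [7]. They are bilinear in $\psi_\sigma$ or in $\phi$, since three-body operators start at $\Delta=8.545$. Vectors and total derivatives have zero expectation value in our states. Time derivatives and factors of $\psi_\downarrow\psi_\uparrow$ are removed by the equations of motion. What remains is the number densities, the kinetic energy densities, $\mathcal C$, and $\mathcal C/a$.

The coefficients of the first two follow from forward scattering on a single atom of momentum $\mathbf p$. The amplitude is zero for a spin-up target and $A_{|\mathbf k-\mathbf p|}$ for a spin-down target. Because $1/|\mathbf k-\mathbf p|$ is harmonic in $\mathbf p$, its angular average is $A_k+O(k^{-4})$. The kinetic energy drops out, leaving $-A_kn_\downarrow$ plus a multiple of $\mathcal C$.

### D. Double scattering

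The interaction acts in the spin-singlet channel. Substituting $\psi_\sigma\to\psi_\sigma+\xi_\sigma$ gives the $\Delta=3$ vertex

$$
\mathcal H=-A_k\big[\xi_\uparrow^\dagger\xi_\uparrow\hat n_\downarrow+\xi_\downarrow^\dagger\xi_\downarrow\hat n_\uparrow-\xi_\uparrow^\dagger\xi_\downarrow S^--\xi_\downarrow^\dagger\xi_\uparrow S^+\big]. \tag{3.4}
$$

With $\delta\hat n_\downarrow=\hat n_\downarrow-n_\downarrow$, its second-order contribution is

$$
\Sigma^{(2)}_\uparrow=-iA_k^2\int_0^\infty\! dt\,\big\langle\delta\hat n_\downarrow(t,\mathbf kt)\,\delta\hat n_\downarrow(0)+S^-(t,\mathbf kt)\,S^+(0)\big\rangle .
$$

The atom covers a distance $r\sim1/Q$ in a time $1/(kQ)$, while the medium evolves on the time scale $1/Q^2$. Both the evolution of the medium and the transverse spreading of the fast atom are therefore corrections of relative order $Q/k$. This leaves

$$
\Sigma_\uparrow^{(2)}=-\frac{iA_k^2}k\int_0^\infty\! dr\,G(r), \tag{3.5}
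$$

which is Glauber's double-scattering term [1] with spin exchange included.

To find the short-distance behavior, we write

$$
:\!S^-(\mathbf r)S^+(0)\!:\;=-[\psi_\downarrow(\mathbf r)\psi_\uparrow(0)]^\dagger[\psi_\downarrow(0)\psi_\uparrow(\mathbf r)].
$$

The equal-spin part of $G$ is bounded, so Eq. (3.2) gives

$$
G(r)=-\frac{\mathcal C}{16\pi^2}\Big(\frac1{r^2}-\frac2{ar}\Big)+O(r^0). \tag{3.6}
$$

Both divergences of Eq. (3.5) are proportional to $\mathcal C$. They are absorbed by the local vertex $\xi^\dagger\xi\,\phi^\dagger\phi$, which describes the region $r\sim1/k$. With the subtraction (2.2), we obtain

$$
\Sigma_\uparrow=-A_kn_\downarrow+\frac{64\pi^2i}{k^3}\Lambda(L)+\left[\frac{w_0}{k^2}+\frac{w_1(kL)}{ak^3}\right]\mathcal C+O(k^{-4}). \tag{3.7}
$$

For a single atom $G$ and $\mathcal C$ vanish, so the matching of Sec. III C is unaffected. The coefficients $w_0$ and $w_1$ come from hard momenta. They depend neither on the state nor on the sign of $a$, and any one state with $\mathcal C/a\ne0$ determines them.

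### E. Three-body problem

We choose dimers at rest with binding momentum $\kappa=1/a>0$, and work to first order in their density $n_\downarrow$. Their wave function gives

$$
\mathcal C=8\pi\kappa n_\downarrow,\qquad G(r)=-\frac{\mathcal C\,e^{-2\kappa r}}{16\pi^2r^2}, \tag{3.8}
$$

and hence

$$
\Lambda(L)=-\frac{\mathcal C\kappa}{8\pi^2}\big[\ln(2\kappa L)+\gamma-1\big]. \tag{3.9}
$$

In this state $\Sigma_\uparrow=-\mathcal C\,T$, where $T$ is the amputated forward atom–dimer amplitude. It solves the Skorniakov–Ter-Martirosian equation [14], whose formal iteration is $T=\sum_{n\ge1}(-1)^nB_n$. In the center-of-mass frame,

$$
B_1(\mathbf p,\mathbf p')=\frac1{p^2+p'^2+\mathbf p\cdot\mathbf p'+K^2},\qquad
B_{n+1}(\mathbf p,\mathbf p')=\int_{\mathbf q}\frac{4\pi B_1(\mathbf p,\mathbf q)B_n(\mathbf q,\mathbf p')}{\sqrt{3q^2/4+K^2}-1/a}, \tag{3.10}
$$

with $K^2=\kappa^2-k^2/3-i0$ and external momenta $\mathbf p=\mathbf p'=2\mathbf k/3$.

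We treat $\kappa$ and $1/a$ as independent small quantities. Reference [7] evaluated the limit

$$
\lim_{\kappa\to0}\Big[T-\frac{A_k}{8\pi\kappa}\Big]=\frac{\tau_0}{k^2}+\frac{i\tau_1}{ak^3}+O(k^{-4}). \tag{3.11}
$$

For a physical dimer, the terms linear in $\kappa$ are just as large as the $1/a$ term. We first show that they can be computed at $1/a=0$.

A nonpolynomial dependence on $1/a$ requires an internal soft dimer. At this order it can occur only between two vertices (3.4). If that dimer has momentum $\mathbf P$, the diagram is proportional to

$$
A_k^2\int_{\mathbf P}\frac{4\pi}{\kappa'-1/a}\left[\frac1{2\pi P}\arctan\frac P{2(\kappa+\kappa')}\right]^2,\qquad
\kappa'^2=\kappa^2-\mathbf k\cdot\mathbf P+\tfrac34P^2-i0 .
$$

The dimer is soft when the component of $\mathbf P$ along $\mathbf k$ is $O(Q^2/k)$. To leading order this component then enters only through $\kappa'^2$, so we may integrate over $\kappa'^2$ just below the real axis. The integrand is analytic in the lower half plane and falls off as $|\kappa'^2|^{-3/2}$. The integral therefore vanishes.

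We now set $1/a=0$ and collect the terms linear in $\kappa$. There are none in $B_1=1/(k^2+\kappa^2)$. In the laboratory frame, the second term is $B_2=\int_{\mathbf q}\varphi_q^2\mathcal A_{\mathbf q}$, where

$$
\varphi_q=\frac1{q^2+\kappa^2},\qquad \mathcal A_{\mathbf q}=\frac{8\pi}{\sqrt{3q^2-2\mathbf k\cdot\mathbf q-k^2+4\kappa^2-i0}} . \tag{3.12}
$$

Odd powers of $\kappa$ come from $q\sim\kappa$. There the angular average of $\mathcal A_{\mathbf q}$ is $A_k[1+2(q^2+\kappa^2)/k^2+\cdots]$. We have $\int_{\mathbf q}\varphi_q^2=1/(8\pi\kappa)$, and the nonanalytic part of $\int_{\mathbf q}\varphi_q$ is $-\kappa/(4\pi)$. The odd part of $B_2$ is thus $A_k/(8\pi\kappa)-4i\kappa/k^3+O(\kappa^3)$.

Appendix B shows that $-B_3$ contributes $(8i\kappa/k^3)[\ln(i\kappa/k)-1+5V/\pi]$. Appendix A shows that the exact remainder, from $n\ge4$, contributes $8ib\kappa/k^3$. Altogether,

$$
T=\frac{A_k}{8\pi\kappa}+\frac{\tau_0}{k^2}+\frac{i\tau_1}{ak^3}+\frac{8i\kappa}{k^3}\Big[\ln\frac{i\kappa}k-\frac32+\frac{5V}\pi+b\Big]+O(k^{-4}). \tag{3.13}
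$$

### F. Single-particle Green's function

We set $\kappa=1/a$ and equate $-\mathcal C\,T$ with Eq. (3.7), using Eq. (3.9). The two terms in $\ln\kappa$ cancel. They were computed independently, so this tests the factorization (3.7). What remains is

$$
w_0=-\tau_0,\qquad w_1=4\pi+8i\ln kL-\frac{ic}4, \tag{3.14}
$$

with $c$ given by Eq. (2.5). The real part $4\pi$ comes from $\ln i=i\pi/2$ in Eq. (3.13).

The pole of the Green's function lies at $k_0-\epsilon_k=O(Q^3/k)$. The single-scattering terms vary with $k_0$ on the scale $k^2$, and the double-scattering term on the scale $kQ$. Setting $k_0=\epsilon_k$ in $\Sigma_\uparrow$ therefore causes an error of $O(k^{-4})$. The relations $E_\uparrow=\epsilon_k+{\rm Re}\,\Sigma_\uparrow$ and $\Gamma_\uparrow=-2\,{\rm Im}\,\Sigma_\uparrow$ now give Eqs. (2.3) and (2.4).

## IV. Spinless Bose gas

For identical bosons the atom–dimer series is $\sum_n2^{n-1}B_n$. The function $f$ is $k^2$ times this amplitude at $1/a=0$ and $\kappa\to0$, with the $1/\kappa$ term removed [7].

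In the representation (A4), the terms with $n\ge3$ sum to $4\lambda_\ell^3/(1-2\lambda_\ell)$. This is singular only for $\ell=0$, at the Efimov root $2\lambda_0(s_0)=1$. The general symmetric $s$-wave solution is proportional to

$$
{\rm P}\!\!\int_0^\infty\! ds\,\frac{4\lambda_0^3}{1-2\lambda_0}\sin sx\,\sin sx'+\beta\sin s_0x\,\sin s_0x' .
$$

For $x\to\infty$, the principal value tends to $\pi\cos s_0x\,\sin s_0x'/(4|\lambda_0'(s_0)|)$.

At large $p$ we have $e^x\simeq\sqrt3p/K$. The three-body boundary condition is independent of energy, and it must admit the bound state $\sin s_0x$ at $K=\kappa_*$. It therefore requires the asymptotic form $\sin(s_0x+\theta)$ with $\theta=s_0\ln(K/\kappa_*)$. This fixes $\beta=\pi\cot\theta/(4|\lambda_0'(s_0)|)$.

Continuing to $K=-ik/\sqrt3$ and $x=x'=i\pi/2$ gives Eq. (2.6), with

$$
Y=\frac{9\sqrt3\,\pi}{32}\,\frac{\sinh^2(\pi s_0/2)}{|\lambda_0'(s_0)|}, \tag{4.1}
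$$

$$
f_0=\frac{11}3+\frac{4\sqrt3}\pi-\frac{9\sqrt3}2\sum_{\ell}(-1)^\ell(2\ell+1)\,{\rm P}\!\!\int_0^\infty\! ds\,\frac{W_\ell\lambda_\ell^3}{1-2\lambda_\ell}. \tag{4.2}
$$

Separating the real and imaginary parts of the cotangent brings Eq. (2.6) into exactly the form fitted in Ref. [7]:

$$
f(z)=X+\frac{Y_1\cos\Phi+iY_2\sin\Phi}{1+Z\sin\Phi},\qquad\Phi=2s_0\ln z+\delta .
$$

Here ${\rm Re}\,X=f_0$, whose fitted value is $-0.09656$. The other parameters are as follows.

| Parameter | Exact expression | Value | Fit in Ref. [7] |
|---|---|---|---|
| ${\rm Im}\,X$ | $-Y\tanh\pi s_0$ | $-12.197$ | $-12.20$ |
| $Y_1$ | $Y/\cosh\pi s_0$ | $1.0356$ | $1.036$ |
| $Y_2$ | $-Y_1\tanh\pi s_0$ | $-1.0319$ | $-1.032$ |
| $Z$ | $-1/\cosh\pi s_0$ | $-0.08460$ | $-0.08460$ |
| $\delta$ | $\pi/2-s_0\ln3$ | $0.46533$ | $0.4653$ |

The agreement also checks the normalization and analytic continuation in Appendix A against independent published numerics.

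## V. Distinguishable probe atom

Reference [7] also treated a third spin state $\chi$ shot into the Fermi gas, through order $k^{-4}$. When all three scattering lengths are infinite, the next order needs no new constant.

The argument of Sec. III B is unchanged, and the direct vertex now couples to $\hat n=\hat n_\uparrow+\hat n_\downarrow$. The exchange vertex leaves a slow $\chi$ atom behind. Its equal-time correlator vanishes at $r\ne0$, because the medium contains no $\chi$ atoms. For the same reason, three-body operators containing a soft $\chi$ have zero expectation value. The kinetic energy drops out as before, and $\mathcal C/a=0$.

The only term of order $k^{-5}$ is therefore Eq. (3.5), and it contributes to the rate alone. Adding it to the lower orders of Ref. [7] gives

$$
\Gamma_\chi(k)=\left[32\pi\frac n{k^3}+\frac83\,{\rm Im}f\Big(\frac k{\kappa_*'}\Big)\frac{\mathcal C}{k^4}-256\pi^2\frac{\Lambda_\chi}{k^5}+O(k^{-6})\right]\epsilon_k, \tag{5.1}
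$$

$$
\Lambda_\chi=\int_0^\infty\! dr\Big[\langle:\!\hat n(\mathbf r)\hat n(0)\!:\rangle-n^2-\frac{\mathcal C}{8\pi^2r^2}\Big], \tag{5.2}
$$

where $\kappa_*'$ is the Efimov parameter of the three distinguishable atoms.

## VI. Weak-coupling limit

Equation (3.5) did not use the size of $A_k$, so it can be tested at $k|a|\ll1$. Consider the balanced gas at zero temperature to order $a^2$, where $A_k=-4\pi a+2\pi ia^2k$.

Single scattering gives the rate

$$
4\pi a^2n_\downarrow\langle|\mathbf k-\mathbf p|\rangle=4\pi a^2n_\downarrow k\Big(1+\frac{k_{\rm F}^2}{5k^2}\Big).
$$

The density and spin parts of $G$ each equal $-\rho^2$, so $\Lambda=-6\pi n_\downarrow^2/(5k_{\rm F})$. Double scattering adds $2(4\pi a)^2\Lambda/k$, which is a relative correction of $-8k_{\rm F}^2/(5k^2)$. The sum is

$$
\Gamma_\uparrow=4\pi a^2n_\downarrow k\Big(1-\frac{7k_{\rm F}^2}{5k^2}\Big). \tag{6.1}
$$

This is the known golden-rule rate for $k>\sqrt2k_{\rm F}$ [15,16]. Local operators alone would give $+1/5$ in place of $-7/5$.

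The same term can be seen directly at any $a$. In the fully polarized gas, the first Pauli correction to the ladder self-energy is

$$
\int_{p,q<k_{\rm F}}\frac{A_{|\mathbf k-\mathbf p|}^2}{(\mathbf k-\mathbf q)\cdot(\mathbf p-\mathbf q)-i0}\;\longrightarrow\;\frac{iA_k^2}k\int_0^\infty\! dr\,\rho(r)^2,
$$

in agreement with Eq. (3.5). Its effect on the rate changes sign near unitarity because $A_k^2$ becomes negative.

## VII. Conclusions

On the mass shell, an energetic atom is sensitive to correlations along its path as well as to local densities. Including this effect completes the expansions for the spin-1/2 Fermi gas through order $k^{-5}$. At unitarity it gives the leading correction to the binary-collision rate and relates it to measurable structure factors. We have also extended the rate of a distinguishable resonant probe by one order and obtained the bosonic function $f$ in closed form.

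Our analysis is restricted to equal masses and to total rates. The $k^{-5}$ term in the Bose gas remains open, because the coefficient of the three-body contact requires a four-body calculation.

## Appendix A: Solution of the integral equation

The $s$-wave equation at unitarity is known to be solved by a hyperbolic substitution [17,18]. The zero-energy eigenvalues are known in every partial wave [19], and a block of the positive-energy kernel was recently diagonalized in Ref. [20]. Here we need the forward amplitude summed over all partial waves.

### 1. Diagonalization

Take $1/a=0$ and, at first, $K>0$. Put $\mathbf u=\sqrt3\,\mathbf p/(2K)$ and $u=\sinh x$. Equation (3.10) becomes $B_n=(3\sqrt3\pi^2/4K^2)\,M^n(\mathbf u,\mathbf u')$, where

$$
(Mh)(\mathbf u)=\frac1{\sqrt3\pi^2}\int\!\frac{d^3v}{\sqrt{1+v^2}}\frac{h(\mathbf v)}D,\qquad D=u^2+v^2+\mathbf u\cdot\mathbf v+\tfrac34 . \tag{A1}
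$$

Kernels are taken with respect to $d^3v/\sqrt{1+v^2}$, the volume element of hyperbolic three-space. Its Laplacian is $\Delta_u=(\delta_{ij}+u_iu_j)\partial_i\partial_j+3\mathbf u\cdot\nabla$, and

$$
D^3\Delta_uD^{-1}=2(2\mathbf u+\mathbf v)^2+2(2u^2+\mathbf u\cdot\mathbf v)^2-(6+8u^2+3\mathbf u\cdot\mathbf v)D .
$$

Subtracting the same expression with $\mathbf u\leftrightarrow\mathbf v$ leaves

$$
(u^2-v^2)(6+8u^2+8v^2+8\mathbf u\cdot\mathbf v-8D)=0 .
$$

Thus $M$ commutes with the Laplacian.

The regular eigenfunctions of the Laplacian are $Y_{\ell m}R_{\ell s}(x)/\sinh x$, with

$$
R_{\ell s}=\frac{J_s-J_{-s}}{2i},\qquad J_s(x)=\frac{\ell\coth x-\partial_x}{\sqrt{\ell^2+s^2}}\cdots\frac{\coth x-\partial_x}{\sqrt{1+s^2}}\,e^{isx}. \tag{A2}
$$

They solve $-R''+\ell(\ell+1)R/\sinh^2x=s^2R$ and are complete with the measure $(2/\pi)\,ds$ on $s>0$. Boundary terms vanish when we integrate by parts, since $1/D=O(v^{-2})$. So $M$ maps each eigenfunction to a multiple of itself.

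The eigenvalue is read off at $u\to\infty$, where the eigenfunctions are combinations of $u^{-1\pm is}$. Using

$$
\int_0^\infty\!\frac{y^{is}\,dy}{1+2y\cos\theta+y^2}=\frac{\pi\sinh s\theta}{\sin\theta\,\sinh\pi s},
$$

we find

$$
\lambda_\ell(s)=\frac4{\sqrt3}\int_{\pi/3}^{2\pi/3}\! d\theta\,P_\ell(2\cos\theta)\frac{\sinh s\theta}{\sinh\pi s}. \tag{A3}
$$

In particular,

$$
\lambda_0=\frac{4\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)},\qquad
\lambda_1=-\frac4{\sqrt3}\,\frac{s\cosh(\pi s/6)-\sqrt3\sinh(\pi s/6)}{(1+s^2)\sinh(\pi s/2)} .
$$

To bound $\lambda_\ell$, fold Eq. (A3) onto $0<2\cos\theta<1$. The weight multiplying $P_\ell$ then has one sign, with magnitude at most $4/3$ for even $\ell$ and $4/9$ for odd $\ell$. We also have $\int_0^1|P_\ell|\le(2\ell+1)^{-1/2}$, and $\int_0^1P_\ell=0$ for even $\ell\ge2$. Together these give $|\lambda_\ell|<0.3$ for all $\ell\ge1$. Since $\lambda_0>0$, the operator $1+M$ is invertible, and every geometric series below stands for the corresponding resolvent.

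The forward amplitude at $p=2k/3$ is

$$
B_n=\frac{9\sqrt3}{8k^2}\sum_{\ell=0}^\infty(2\ell+1)\int_0^\infty\! ds\,\lambda_\ell(s)^nR_{\ell s}(x)^2. \tag{A4}
$$

### 2. Continuation to positive energy

The physical value of $K$ corresponds to $x=\eta+i\pi/2$, with $\tanh\eta=\sqrt3\kappa/k$. There $J_s=e^{-\pi s/2}g_s(\eta)$, where $g_s$ is given by the product in Eq. (A2) with $\coth$ replaced by $\tanh$.

The symmetry $g_{-s}(\eta)=g_s(\eta)^*=(-1)^\ell g_s(-\eta)$ implies $g_s'(0)=i\nu_\ell g_s(0)$ with real $\nu_\ell$. The Wronskian ${\rm Im}(g_s^*g_s')=s$ gives $|g_s(0)|^2=s/\nu_\ell$. Applying the last factor of the product at $\eta=0$ then gives $\nu_\ell\nu_{\ell-1}=\ell^2+s^2$, starting from $\nu_0=s$. It follows that

$$
R_{\ell s}^2=(-1)^\ell\big[-W_\ell+i\eta s\sinh\pi s\big]+O(\eta^2),\qquad
W_\ell(s)=\frac{s\,[\cosh\pi s-(-1)^\ell]}{2\nu_\ell}. \tag{A5}
$$

At fixed $s$, the eigenvalue $\lambda_\ell$ decays exponentially in $\ell$. At large $s$, the endpoint $\theta=2\pi/3$ of Eq. (A3) gives, for the dominant $\ell\lesssim\sqrt s$,

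$$
\lambda_\ell\simeq(-1)^\ell\frac4{\sqrt3\,s}\,e^{-\pi s/3-\sqrt3\ell^2/(2s)},\qquad
R_{\ell s}^2\simeq-\frac{(-1)^\ell}4\,e^{\pi s-2i\eta s}. \tag{A6}
$$

For $n\ge4$, Eq. (A4) therefore converges exponentially and is analytic at $\eta=0$.

For $n=3$, the tail of $k^2B_3$ is $-(4/\sqrt3)\int ds\,e^{-2i\eta s}/s^2$. It is continuous at $\eta=0$ and contains $-8i(\kappa/k)\ln(i\kappa/k)$. Appendix B finds the same logarithm by a different method.

### 3. The constants

For $n=2$ we use the analytic result in Appendix B of Ref. [7]: the finite part of $k^2B_2$ at $\kappa\to0$ is $4/3+2\sqrt3/\pi+8i/(ak)+\cdots$. The terms with $n\ge3$ sum to $-\lambda^3/(1+\lambda)$, so that

$$
\tau_0=\frac13+\frac{2\sqrt3}\pi+\frac{9\sqrt3}8\sum_\ell(-1)^\ell(2\ell+1)\int_0^\infty\! ds\,\frac{W_\ell\lambda_\ell^3}{1+\lambda_\ell}. \tag{A7}
$$

The terms with $n\ge4$ sum to $\lambda^4/(1+\lambda)$. By Eq. (A5), their part linear in $\kappa$ is $8ib\kappa/k^3$, where

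$$
b=\frac{27}{64}\sum_\ell(-1)^\ell(2\ell+1)\int_0^\infty\! ds\,s\sinh\pi s\,\frac{\lambda_\ell^4}{1+\lambda_\ell}. \tag{A8}
$$

The integrands are even and analytic near the real axis, so the trapezoidal rule converges fast enough for evaluation by hand. For $\ell=0$, the integrand including its prefactor is

| $s$ | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|---|
| value | .1834 | .2094 | .1122 | .0482 | .0194 | .0078 | .0032 | .0013 |

The remaining points add up to $0.0010$, and the integral is $0.293$. The $\ell=1$ term is $-0.005$, and the $\ell=2$ term is below $10^{-4}$. Thus $b\approx0.288$.

To first order in $1/a$, one dimer propagator is multiplied by $1/(aK\cosh x)$. The required matrix element is

$$
\frac2\pi\int_0^\infty\! dx\,\frac{R_{\ell s}R_{\ell s'}}{\cosh x}=-2(-1)^\ell\,\frac{R_{\ell s}(i\pi/2)\,R_{\ell s'}(i\pi/2)}{\cosh\pi s+\cosh\pi s'} .
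$$

To derive it, extend the integral to the line $\mathbb R+i0$ and split it into the four terms $J_{\pm s}J_{\pm s'}/\cosh x$. Under $x\to x+i\pi$, each is multiplied by $-e^{-\pi(\pm s\pm s')}$. Their singular parts at multiples of $i\pi$ are even and carry no residue, so only the pole at $i\pi/2$ contributes.

Treating $n=2$ separately, we obtain

$$
\tau_1=8+\frac{27}4\sum_\ell(-1)^\ell(2\ell+1)\int_0^\infty\!\!\!\int_0^\infty\! ds\,ds'\,\frac{W_\ell\tilde W_\ell\,\lambda_\ell\tilde\lambda_\ell}{\cosh\pi s+\cosh\pi s'}\left[1-\frac1{(1+\lambda_\ell)(1+\tilde\lambda_\ell)}\right], \tag{A9}
$$

where a tilde means evaluation at $s'$. Both $\tau_0$ and $\tau_1$ are manifestly real, which Ref. [7] assumed on numerical grounds.

## Appendix B: Evaluation of the double-scattering diagram

In the notation of Eq. (3.12),

$$
B_3=\int_{\mathbf q}\int_{\mathbf q'}\frac{\varphi_q\varphi_{q'}\mathcal A_{\mathbf q}\mathcal A_{\mathbf q'}}{q^2+q'^2+\mathbf q\cdot\mathbf q'-\mathbf k\cdot(\mathbf q+\mathbf q')+\kappa^2-i0}. \tag{B1}
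$$

We compute $\partial B_3/\partial\kappa$ and drop terms that vanish as $\kappa\to0$. Differentiating $\mathcal A$ or the denominator gives $\kappa$ times an integral that is at most logarithmic, so only $\varphi$ matters. The derivative $\partial_\kappa\varphi_q=-2\kappa\varphi_q^2$ confines $q$ to $O(\kappa)$. Therefore

$$
\frac{\partial B_3}{\partial\kappa}=2A_k\int_{\mathbf q}(\partial_\kappa\varphi_q)\,U(\mathbf q),\qquad
U(\mathbf q)=\int_{\mathbf q'}\frac{\varphi_{q'}\mathcal A_{\mathbf q'}}{q'^2-\mathbf k\cdot\mathbf q'-\mathbf k\cdot\mathbf q-i0}. \tag{B2}
$$

Write $\mathcal A_{\mathbf q'}=A_k+(\mathcal A_{\mathbf q'}-A_k)$ and take $\mathbf k$ along $z$. In position space, the first part of $U$ is

$$
A_k\int d^3r\,\frac{e^{-\kappa r}}{4\pi r}\,\frac{e^{i(k/2+q_z)r}}{4\pi r}\,e^{i\mathbf k\cdot\mathbf r/2}=\frac2{k^2}\ln\frac{i(\kappa-iq_z)}k .
$$

The second part is infrared finite and tends to a constant independent of $\kappa$ and $\mathbf q$. It is thus enough to compute $U(0)$.

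Feynman parameters $x$ and $y$ give, with $\mu=i\kappa/k$,

$$
U(0)=-\frac1{\sqrt3\pi k^2}\int_0^1\! dx\int_0^1\! dy\,\frac{y^{-1/2}(1-y)}{\frac14[x(1-y)+\frac23y]^2+\frac y3+\mu^2}
=-\frac4{\pi k^2}\iint\frac{d\alpha\,d\beta}{\alpha^2+\beta^2+\mu^2}.
$$

Here $\alpha=\frac12[x(1-y)+\frac23y]$ and $\beta=\sqrt{y/3}$. The domain is $\beta>0$ and $\beta^2<\alpha<(1-\beta^2)/2$. In polar coordinates its boundary is

$$
r(\theta)=\begin{cases}1/(1+\cos\theta),&0<\theta<\pi/3,\\ \cos\theta/\sin^2\theta,&\pi/3<\theta<\pi/2.\end{cases}
$$

The double integral therefore equals $\int_0^{\pi/2}d\theta\,\ln[r(\theta)/\mu]$.

From ${\rm Cl}_2(\theta)=-\int_0^\theta dt\,\ln(2\sin\frac t2)$ and ${\rm Cl}_2(2\pi/3)=2V/3$, we have

$$
\int_0^{\pi/3}\!\ln(1+\cos\theta)\,d\theta=\tfrac43V-\tfrac\pi3\ln2,
$$

$$
\int_{\pi/3}^{\pi/2}\!\ln\cos\theta\,d\theta=-\tfrac12V-\tfrac\pi6\ln2,\qquad
\int_{\pi/3}^{\pi/2}\!\ln\sin\theta\,d\theta=\tfrac13V-\tfrac\pi6\ln2 .
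$$

Hence $\int_0^{\pi/2}\ln r\,d\theta=\frac\pi2\ln2-\frac52V$, and

$$
U(\mathbf q)=\frac2{k^2}\Big[\ln\frac{i(\kappa-iq_z)}{2k}+\frac{5V}\pi\Big]. \tag{B3}
$$

After the transverse integration, the weight in Eq. (B2) is $-1/(4\pi)$ times the normalized Lorentzian $(\kappa/\pi)/(q_z^2+\kappa^2)$. Closing the contour in the upper half plane sets $q_z=i\kappa$, so that

$$
\frac{\partial B_3}{\partial\kappa}=-\frac{8i}{k^3}\Big[\ln\frac{i\kappa}k+\frac{5V}\pi\Big].
$$

Integration from $\kappa=0$ gives the result used in Eq. (3.13):

$$
B_3(\kappa)-B_3(0)=-\frac{8i\kappa}{k^3}\Big[\ln\frac{i\kappa}k-1+\frac{5V}\pi\Big]+O(k^{-4}). \tag{B4}
$$
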